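# A short proof of optimal posterior contraction for Besov–Laplace priors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Giordano proved that rescaled Besov–Laplace priors attain the minimax contraction rate for densities in $B^s_{11}([0,1]^d)$, $s>d$. We give a direct proof from Jensen's inequality and two one-dimensional facts about the Laplace distribution. It uses no tests, sieves, metric entropy or concentration of measure, and it gives an exponential moment bound at every sample size. The same argument proves Giordano's other four theorems, including adaptation, under weaker hypotheses.

## 1. The theorem

### Setting

We use the setting of [G]. Let $\{\psi_{lr}: l\ge1,\ 1\le r\le 2^{ld}\}$ be an orthonormal basis of $L^2([0,1]^d)$ made of boundary-corrected Daubechies wavelets, with regularity above the smoothness $s$ under consideration. The wavelets are continuous and satisfy
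$$\Big\|\sum_r|\psi_{lr}|\Big\|_\infty\le C2^{ld/2}.\tag{1}$$
With $w_{lr}=\langle w,\psi_{lr}\rangle$, the Besov norms are
$$\|w\|_{B^s_{11}}=\sum_{l,r}2^{l(s-d/2)}|w_{lr}|,\qquad \|w\|_{B^s_{\infty\infty}}=\sup_{l,r}2^{l(s+d/2)}|w_{lr}|.$$

For a sequence of scales $\sigma=(\sigma_l)$, let $\Pi_\sigma$ be the law of
$$W=\sum_{l,r}\sigma_lZ_{lr}\psi_{lr},\qquad Z_{lr}\text{ independent with density }\tfrac12e^{-|z|}.$$
A union bound gives
$$\mathbb P(|Z_{lr}|>lx\text{ for some }l,r)\le\sum_l2^{ld}e^{-lx}\le Ce^{-x}\qquad(x\ge d).\tag{2}$$
Hence, for all scales used below, the series converges uniformly almost surely, and $\Pi_\sigma$ is a law on $\mathcal C=C([0,1]^d)$.

A *link* is an increasing $C^\infty$ diffeomorphism $\phi:\mathbb R\to(B,\infty)$, $B\ge0$, whose logarithm is Lipschitz, with constant $\Lambda$. Smoothness of $\phi^{-1}$ is used in the proofs of [G] but is not listed in its statements. The appendix shows that the theorem is false without it.

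Each $w\in\mathcal C$ defines a density $p_w=\phi(w)/\int\phi(w)$. The data $X=(X_1,\dots,X_n)$ are i.i.d. from $p_0=p_{w_0}$, with expectation $E_0$. We write $\Pi(\cdot\mid X)$ for the posterior of $w$, and
$$h(w)=\|\sqrt{p_w}-\sqrt{p_0}\|_2\ \ge\ d_{TV}(p_w,p_0).$$
Finally, put
$$L_s=\frac{\log_2n}{2s+d},\qquad \varepsilon_s=2^{-sL_s}=n^{-s/(2s+d)},\qquad N_s=2^{dL_s}=n\varepsilon_s^2 .$$
We usually omit the subscript $s$. Constants $C$ may change from line to line and never depend on $n$.

**Theorem 1.** *Let $s>d$, let $\phi$ be a link, and let $\Pi=\Pi_\sigma$ with $\sigma_l=N^{-1}2^{-l(s-d/2)}$. There is a constant $C$, depending only on $s,d,\Lambda$ and the basis, such that for all $n\ge1$ and all $w_0\in B^s_{11}$,*
$$E_0\int e^{nh(w)^2/4}\,\Pi(dw\mid X)\le\exp\Big\{\big(C+\tfrac12\|w_0\|_{B^s_{11}}\big)N\Big\}.\tag{3}$$
*In particular, if $\phi$ has range $(0,\infty)$ and $p_0\in B^s_{11}$ is any strictly positive density, then for $M$ large enough*
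$$E_0\,\Pi\big(d_{TV}(p_w,p_0)>Mn^{-s/(2s+d)}\mid X\big)\le e^{-N}\to0.\tag{4}$$

Statement (4) contains the main theorem of [G] (Theorem 1 there).

### Previous work

Agapiou, Dashti and Helin [ADH] obtained the optimal rate for such priors in white noise, and polynomially suboptimal rates in density estimation. Giordano [G] obtained the optimal rate in density estimation. His proof constructs a sieve and relies on:

- the testing theorem of Ghosal, Ghosh and van der Vaart [GGV];
- Talagrand's two-level concentration inequality, in the form given in [ADH];
- the decentering and small-ball estimates of [ADH];
- a Fernique-type inequality;
- the metric entropy of Besov balls.

I know of no other proof. Later work on these priors in classification and intensity estimation [DG1, DG2] also takes the testing approach. Recent test-free arguments concern tempered posteriors [ACE], the white noise model [DFG1], or Gaussian priors [DFG2].

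### What is new

Section 2 proves Theorem 1 without invoking any of the five results above. Lemma 1 bounds the expected posterior pointwise by the prior masses of two balls, one around the truth and one around the point in question. For a Laplace prior, this bound can be integrated one coordinate at a time.

The proof of (3) is self-contained. To pass to (4) we use, as [G] does, the classical fact that composition with a smooth function preserves Besov regularity.

Section 3 derives the other theorems of [G]. It removes the requirement, made in two of them, that the link be Lipschitz and bounded away from zero. Thus adaptation over $B^s_{11}$ holds for the exponential link. It also shows that the truncation in the other two is unnecessary.

Several ingredients have precedents. The integral $\int\mu_\rho^{-1/2}d\Pi$ below is a partition-free relative of Walker's sum of square roots of prior masses [W, WLP]. Applying Jensen's inequality to the marginal likelihood near the *truth* is standard [GGV]. The shift estimate in Lemma 2 is the one-dimensional case of the decentering inequality in [ADH]. Bounding a small-ball probability by a coefficient box is also standard [S, ADH].

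## 2. Proof of Theorem 1

For any prior $\Pi$ on $\mathcal C$, write $p_w^n(x)=\prod_{i=1}^np_w(x_i)$ and set
$$m=\int p_v^n\,\Pi(dv),\qquad k(w)=\int\frac{p_w^n\,p_0^n}{m}\,dx,\qquad \mu_\rho(w)=\Pi(v:\|v-w\|_\infty\le\rho).$$
By Bayes' formula and Tonelli's theorem, $k$ is the density of the expected posterior with respect to the prior:
$$E_0\int F(w)\,\Pi(dw\mid X)=\int F\,k\,d\Pi\qquad(F\ge0).\tag{5}$$

**Lemma 1 (two balls).** *Let $\rho>0$ and $\eta=e^{2\Lambda\rho}-1$. For every $w\in\mathcal C$,*
$$k(w)\le\frac{\exp\{3n\eta^2-nh(w)^2/4\}}{\sqrt{\mu_\rho(w)\,\mu_\rho(w_0)}}.$$

*Proof.* We may assume both masses are positive. Let $V$ and $V_0$ be independent draws from $\Pi$ conditioned on the $\rho$-balls around $w$ and $w_0$ respectively. Since $m\ge\mu_\rho(w)\,\mathbb E\,p_V^n$, Jensen's inequality gives
$$m^{-1/2}\le\mu_\rho(w)^{-1/2}\,\mathbb E\big[(p_V^n)^{-1/2}\big].$$
Multiply this by the same inequality at $w_0$ and integrate against $p_w^np_0^n$. The integral factorises over the observations, so
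$$k(w)\le\frac{\mathbb E\big[\langle f,g\rangle^n\big]}{\sqrt{\mu_\rho(w)\mu_\rho(w_0)}},\qquad f=\frac{p_w}{\sqrt{p_V}},\quad g=\frac{p_0}{\sqrt{p_{V_0}}}.$$

Both $\phi(w)/\phi(V)$ and $\int\phi(V)/\int\phi(w)$ lie in $[e^{-\Lambda\rho},e^{\Lambda\rho}]$. Hence $|p_w/p_V-1|\le\eta$, and
$$\|f\|_2^2=1+\int p_V\Big(\frac{p_w}{p_V}-1\Big)^2\le1+\eta^2,\qquad \|f-\sqrt{p_w}\|_2^2=\int p_w\Big(\sqrt{\frac{p_w}{p_V}}-1\Big)^2\le\eta^2 .$$
The same bounds hold for $g$ and $p_0$. Thus $h(w)\le\|f-g\|_2+2\eta$, which gives $\|f-g\|_2^2\ge h(w)^2/2-4\eta^2$. Therefore
$$0\le\langle f,g\rangle=\tfrac12\big(\|f\|_2^2+\|g\|_2^2-\|f-g\|_2^2\big)\le1+3\eta^2-h(w)^2/4 .$$
Now use $1+t\le e^t$. ∎

We bound the mass of a ball from below by that of a box. Given widths $b_l>0$, put
$$Q=\{w\in\mathcal C:|w_{lr}|\le b_l\text{ for all }l,r\},\qquad T_\sigma(w)=\sum_{l,r}\frac{(|w_{lr}|-b_l)_+}{\sigma_l}.$$

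**Lemma 2 (moving a box).** *For every $w\in\mathcal C$,*
$$\Pi_\sigma(w+2Q)\ge e^{-T_\sigma(w)}\,\Pi_\sigma(Q).$$
*Moreover, $\int e^{T_\sigma/2}\,d\Pi_\sigma\le1/\Pi_\sigma(Q)$.*

*Proof.* By independence and monotone convergence, it suffices to treat one coordinate. Let $Y$ be Laplace with scale $\sigma$, and let $q=\mathbb P(|Y|>b)=e^{-b/\sigma}$.

Given $y\in\mathbb R$, put $y'=\operatorname{sign}(y)(|y|-b)_+$, so that $|y-y'|\le b$. A shift by $y'$ multiplies the Laplace density by at least $e^{-|y'|/\sigma}$. Hence
$$\mathbb P(|Y-y|\le2b)\ge\mathbb P(|Y-y'|\le b)\ge e^{-(|y|-b)_+/\sigma}(1-q).$$
Given $|Y|>b$, the variable $(|Y|-b)/\sigma$ is standard exponential. Hence
$$\mathbb E\,e^{(|Y|-b)_+/(2\sigma)}=(1-q)+2q\le(1-q)^{-1}.\qquad∎$$

**Lemma 3 (choosing the box).** *Let $\varepsilon>0$, $L\in\mathbb R$ and $0<\alpha\le\beta$, and take*
$$b_l=\frac{\varepsilon\,2^{-ld/2}}{1+(l-L)^2}.$$
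*Then $\|w\|_\infty\le C\varepsilon$ on $Q$. If*
$$2^{ld/2}\sigma_l\le\varepsilon\max\{2^{-\alpha(l-L)},2^{-\beta(l-L)}\}\quad\text{for all }l,$$
*then $\Pi_\sigma(Q)\ge\exp(-C_{\alpha,\beta,d}\,2^{dL})$.*

*Proof.* The first claim follows from (1) and $\sum_l(1+(l-L)^2)^{-1}\le1+\pi$.

For the second, let $\kappa(x)=-\log(1-e^{-x})$, a decreasing function. Then
$$-\log\Pi_\sigma(Q)=\sum_l2^{ld}\kappa(b_l/\sigma_l)\le2^{dL}\sum_l\Gamma(l-L),\qquad \Gamma(j)=2^{dj}\,\kappa\Big(\frac{\min\{2^{\alpha j},2^{\beta j}\}}{1+j^2}\Big).$$
We have $\kappa(x)\le\log(1+1/x)$ for $x>0$, and $\kappa(x)\le2e^{-x}$ for $x\ge1$. So the continuous function $\Gamma$ is $O(|j|2^{dj})$ as $j\to-\infty$ and decays faster than exponentially as $j\to+\infty$. In particular $\Gamma(j)\le C/(1+j^2)$ on $\mathbb R$, and $\sum_l\Gamma(l-L)\le C$. ∎

**Proof of (3).** The scales satisfy $2^{ld/2}\sigma_l=\varepsilon2^{-(s-d)(l-L)}$. Lemma 3 with $\alpha=\beta=s-d$ gives a box with $\Pi(Q)\ge e^{-CN}$ such that $2Q$ lies in the sup-norm ball of radius $\rho=C\varepsilon$. Since $\varepsilon\le1$, we have $n\eta^2\le CN$. By Lemma 2, $\mu_\rho\ge e^{-T_\sigma}\Pi(Q)$ everywhere. Combining (5) with Lemmas 1 and 2,
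$$E_0\int e^{nh^2/4}\,d\Pi(\cdot\mid X)\le\frac{e^{CN}}{\sqrt{\mu_\rho(w_0)}}\int\frac{d\Pi}{\sqrt{\mu_\rho}}\le\frac{e^{CN+T_\sigma(w_0)/2}}{\Pi(Q)^2}.\tag{6}$$
Finally, $T_\sigma(w_0)\le\sum_{l,r}|w_{0,lr}|/\sigma_l=N\|w_0\|_{B^s_{11}}$. ∎

**Proof of (4).** The classical composition theorem states that if $F\in C^\infty(\mathbb R)$, $F(0)=0$, $s>0$ and $1\le p,q\le\infty$, then $u\mapsto F\circ u$ preserves $B^s_{pq}(\mathbb R^d)\cap L^\infty$. See [BCD, Theorem 2.87] or [BS].

Since $s>d$, the density $p_0$ is continuous and extends to an element of $B^s_{11}(\mathbb R^d)\subset L^\infty$. Take $F\in C_c^\infty((0,\infty))$ equal to $\phi^{-1}$ on the compact set $p_0([0,1]^d)$. It follows that $w_0=\phi^{-1}\circ p_0\in B^s_{11}$, and $p_0=p_{w_0}$. Markov's inequality and (3) now give (4) whenever $M^2/4\ge C+\frac12\|w_0\|_{B^s_{11}}+1$. ∎

This completes the proof of the main theorem.

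## 3. The other results of [G]

We say that the posterior *contracts at rate* $\delta_n$ if $E_0\Pi(h>M\delta_n\mid X)\to0$ for some $M$.

We state regularity assumptions in terms of $w_0$. In [G] one has $p_0\propto f_0$ with $f_0>B$ in the relevant Besov space, and the composition argument above puts $w_0=\phi^{-1}\circ f_0$ in the same space. The Lipschitz links with $B>0$ used in [G] have Lipschitz logarithm, so they are covered.

Zero scales are allowed from now on. Lemmas 2 and 3 remain true with the conventions $0/0=0$ and $x/0=\infty$ for $x>0$.

### 3.1 Partially rescaled and unscaled priors

**Theorem 2.** *Let $\phi$ be any link, and let $J$ be an integer with $|J-L|\le c$ for a fixed $c$.*

*(a) Let $s>d$ and $w_0\in B^s_{11}$. Take $\sigma_l=2^{-l(s-d/2)}$ for $l\le J$, and $\sigma_l=2^{-l(s-d/2)}/(N\log n)$ for $l>J$. The posterior contracts at rate $\varepsilon\sqrt{\log n}$.*

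*(b) Let $s>0$ and $w_0\in B^s_{\infty\infty}$. Take $\sigma_l=2^{-l(s+d/2)}\mathbf 1\{l\le J\}$, where $J=\infty$ is also allowed. The posterior contracts at rate $\varepsilon$.*

This contains the theorems of [G, §3.1.2 and §3.1.3].

*Proof.* Use the box of Lemma 3.

(a) The levels $l>J$ contribute at most $CN$ to $-\log\Pi(Q)$, because their scales are smaller than those of Theorem 1. For large $n$, each of the $O(N)$ remaining coordinates has $b_l/\sigma_l\ge1/n$, and so contributes at most $\log(1+n)$. Also $T_\sigma(w_0)\le CN\log n$. Thus the right side of (6) is at most $e^{CN\log n}$, and Markov's inequality applies.

(b) Lemma 3 applies with $\alpha=\beta=s$. Let $w^*$ be the projection of $w_0$ onto the levels $l\le L-c$. Then
$$\|w_0-w^*\|_\infty\le C\sum_{l>L-c}2^{-ls}\le C\varepsilon,\qquad T_\sigma(w^*)\le\sum_{l,r}2^{l(s+d/2)}|w^*_{lr}|\le CN.\tag{7}$$
A ball of radius $C\varepsilon$ around $w_0$ therefore contains $w^*+2Q$. So (6) holds with $T_\sigma(w^*)$ in place of $T_\sigma(w_0)$, and its right side is at most $e^{CN}$. ∎

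### 3.2 Events of small prior probability

Jensen's inequality gives $k(w)^2\le\int(p_0^n/m)^2p_w^n\,dx$. Integrating in $w$ yields $\int k^2d\Pi\le k(w_0)$. Hence, if $W\sim\Pi$ and $A$ is any event on the same probability space, Cauchy–Schwarz gives
$$\mathbb E[k(W)\mathbf 1_A]\le\sqrt{k(w_0)\,\mathbb P(A)}.\tag{8}$$

This yields the $L^2$ version of (4), noted in [G]. In the setting of Theorem 1, Lemma 1 gives $k(w_0)\le e^{CN}$. By (1) and (2), $\mathbb P(\|W\|_\infty>CR)\le Ce^{-RN}$ for $R\ge d$. For a large fixed $R$, (5) and (8) show that the posterior concentrates on $\{\|w\|_\infty\le CR\}$. On that set the densities are uniformly bounded, so $\|p_w-p_0\|_2\le Ch(w)$.

### 3.3 Adaptation

**Theorem 3.** *Let $\phi$ be any link. Let $U$ have law $\nu$, with density proportional to $e^{-N_u}$ on $(d,\log n]$. Given $U=u$, let $W\sim\Pi_u:=\Pi_{\sigma(u)}$. Let $s>d$, and assume one of the following.*

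*(a) $\sigma_l(u)=N_u^{-1}2^{-l(u-d/2)}$ and $w_0\in B^s_{11}$.*

*(b) $\sigma_l(u)=2^{-l(u+d/2)}\mathbf 1\{l\le J_u\}$ and $w_0\in B^s_{\infty\infty}$. Here $J_u$ is a measurable integer-valued function with $|J_u-L_u|\le c$, or $J_u\equiv\infty$.*

*Then the posterior for $\Pi=\int\Pi_u\,\nu(du)$ contracts at rate $\varepsilon_s$.*

This contains both theorems of [G, §3.2].

*Proof.* Take $n$ large. The normalising constant of $\nu$ lies in $[1,\log n]$, since $N_u\le e^d$ for $u\ge\frac12\log n$. Also $|\partial_u\log N_u|\le\frac29\log n$ for $u>d$. As $e^{2/9}<4/3$,
$$N_t\le N_u\le\tfrac43N_t\qquad(d<u\le t\le u+1/\log n).\tag{9}$$

*Step 1: one box serves all smoother priors.* For $a\in[(s+d)/2,s]$, let $Q_a$ be the box of Lemma 3 with parameters $\varepsilon_a,L_a$. We claim that for $u\ge a$,
$$2^{ld/2}\sigma_l(u)\le2^{-la}\max\{1,2^{ld}/N_a\}=\varepsilon_a\max\{2^{-a(l-L_a)},2^{-(a-d)(l-L_a)}\}.$$
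This is clear in case (b). In case (a), put $\lambda=(2a+d)/(2u+d)\in(0,1]$. Then $N_u=N_a^\lambda$ and $(1-\lambda)d\le u-a$. So $N_u^{-1}2^{-l(u-d)}\le2^{-la}(2^{ld}/N_a)^\lambda$, which proves the claim.

Lemma 3 with $\alpha=(s-d)/2$ and $\beta=s$ now gives
$$\Pi_u(Q_a)\ge e^{-CN_a}\qquad(u\ge a),\tag{10}$$
with $C$ independent of $a$ and $u$.

*Step 2: mass near the truth.* Let $w^*=w_0$ in case (a), and let $w^*$ be as in (7) in case (b). For $u\in[s-1/\log n,s]$, we have $\sum_{l,r}|w^*_{lr}|/\sigma_l(u)\le CN$, by (9) or (7) respectively. This interval has $\nu$-mass at least $e^{-4N/3}/\log^2n$. Lemma 2 and (10), with $a=s-1/\log n$, give
$$\mu_{C\varepsilon}(w_0)\ge e^{-CN}.\tag{11}$$
By Lemma 1, $k(w_0)\le e^{C_0N}$ for some constant $C_0$.

*Step 3: rough priors.* Now let $a=s-R/\log n$. Then $N_a/N\to\exp\{2dR/(2s+d)^2\}$. Fix $R$ so that this limit exceeds $C_0+2$. Since $\mathbb P(U<a)\le se^{-N_a}$, (8) gives
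$$\mathbb E[k(W)\mathbf 1\{U<a\}]\le\sqrt s\,e^{-N}.\tag{12}$$
With $R$ fixed, $N_a\le CN$ and $\varepsilon_a\le C\varepsilon$. Choose $\rho=C\varepsilon$ at least as large as the radius in (11) and the sup-norm radius of $2Q_a$.

*Step 4: smooth priors.* Partition $[a,\log n]$ into $O(\log^3n)$ Borel sets $I$ of diameter at most $1/\log n$, with $J_u$ constant on each in case (b). If $u\le t$ lie in the same $I$, then $\sigma_l(t)\le\frac43\sigma_l(u)$ for all $l$, by (9) in case (a) and directly in case (b).

If $Y$ is Laplace with scale at most $\frac43\sigma$ and $q=\mathbb P(|Y|>b)$, the last computation in Lemma 2 becomes
$$\mathbb E\,e^{(|Y|-b)_+/(2\sigma)}\le(1-q)+3q\le(1-q)^{-2}.$$
Together with the first part of Lemma 2 and (10), this gives
$$\int\Pi_u(w+2Q_a)^{-1/2}\,\Pi_t(dw)\le\Pi_u(Q_a)^{-1/2}\,\Pi_t(Q_a)^{-2}\le e^{CN}.$$

For $t\in I$, put $H(t)=\nu(I\cap[a,t])$. Since $\mu_\rho(w)\ge\int_{I\cap[a,t]}\Pi_u(w+2Q_a)\,\nu(du)$, Jensen's inequality gives
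$$\int\mu_\rho^{-1/2}\,d\Pi_t\le H(t)^{-1/2}e^{CN}.$$
As $\nu$ has no atoms, $\int_IH^{-1/2}d\nu=2\sqrt{\nu(I)}\le2$. Summing over the sets $I$, we get
$$\mathbb E\big[\mu_\rho(W)^{-1/2}\mathbf 1\{U\ge a\}\big]\le e^{CN}.$$
Combining this with (5), Lemma 1, (11) and (12),
$$E_0\Pi(h>M\varepsilon\mid X)\le\sqrt s\,e^{-N}+e^{(C-M^2/4)N},$$
which tends to zero for large $M$. ∎

## Appendix. The smooth inverse cannot be dropped

This appendix is not used above. It shows that contraction at rate $\varepsilon$ can fail if $\phi$ is only a smooth, strictly increasing bijection with Lipschitz logarithm.

Take the prior of Theorem 1 with $d=1$, $s=27$ and sufficiently smooth wavelets. Let $\phi(z)=e^{z-\sin z}$ and $p_0(x)\propto e^{4\pi x}$. The inverse $G$ of $z\mapsto z-\sin z$ satisfies $G(y+2\pi)=G(y)+2\pi$, is uniformly $\frac13$-Hölder on unit intervals, and obeys $G(y)\sim(6y)^{1/3}$ as $y\to0$.

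Fix $M$ and suppose $d_{TV}(p_w,p_0)\le M\varepsilon$. By Markov's inequality, $|p_w-p_0|\le\sqrt\varepsilon$ outside a set $D$ of measure at most $2M\sqrt\varepsilon$. Taking logarithms, there is a constant $c_w$ such that
$$w(x)-\sin w(x)=4\pi x+c_w+O(\sqrt\varepsilon)\qquad(x\notin D).$$
Choose $x_0\in[0,\frac12]$ with $4\pi x_0+c_w=2\pi j$ for an integer $j$. Then
$$w(x)=2\pi j+G(4\pi(x-x_0))+O(\varepsilon^{1/6})\qquad(x\notin D).$$

Put $t=\varepsilon^{1/4}$. By a union bound, some $x\in[x_0,x_0+53M\sqrt\varepsilon]$ has $x+it\notin D$ for $i=0,\dots,25$. At these points, uniformly in $w$,
$$w(x+it)=2\pi j+(24\pi it)^{1/3}+o(t^{1/3}).$$
The 25th difference of $i\mapsto i^{1/3}$ at $0$ is nonzero, because the 25th derivative has constant sign on $(0,\infty)$. So $|\Delta_t^{25}w(x)|\ge c't^{1/3}$ for some $c'>0$ and all large $n$.

On the other hand, (2) and $\|\sum_r|\psi_{lr}^{(25)}|\|_\infty\le C2^{l(25+1/2)}$ give $\|W^{(25)}\|_\infty\le Cn^2$ with probability at least $1-Ce^{-n^2}$. Since $n^2\le\varepsilon^{-6}=t^{-24}$, such functions satisfy $|\Delta_t^{25}W|\le Ct$. Hence $\Pi(d_{TV}(p_w,p_0)\le M\varepsilon)\le Ce^{-n^2}$ for large $n$.

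Lemma 1 and (8) do not use smoothness of $\phi^{-1}$. With $w_0=\phi^{-1}\circ p_0\in\mathcal C$ and $\rho=1+\|w_0\|_\infty$, we have $\mu_\rho(w_0)\to1$, so $k(w_0)\le e^{Cn}$. By (5) and (8), $E_0\Pi(d_{TV}(p_w,p_0)\le M\varepsilon\mid X)\to0$ for every $M$.

## References

[ACE] S. Agapiou, I. Castillo, P. Egels, *Leveraging tails for adaptation*, arXiv:2606.20480 (2026).

[ADH] S. Agapiou, M. Dashti, T. Helin, *Rates of contraction of posterior distributions based on p-exponential priors*, Bernoulli 27 (2021), 1616–1642.

[BCD] H. Bahouri, J.-Y. Chemin, R. Danchin, *Fourier Analysis and Nonlinear Partial Differential Equations*, Springer, 2011.

[BS] G. Bourdaud, W. Sickel, *Composition operators on function spaces with fractional order of smoothness*, RIMS Kôkyûroku Bessatsu B26 (2011), 93–132.

[DFG1] E. Dolera, S. Favaro, M. Giordano, *On strong posterior contraction rates for Besov–Laplace priors in the white noise model*, arXiv:2411.06981 (2024).

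[DFG2] E. Dolera, S. Favaro, M. Giordano, *Posterior contraction rates in Sobolev norms and Bayesian derivative estimation for infinite-dimensional exponential families*, arXiv:2608.11130 (2026).

[DG1] P. Dolmeta, M. Giordano, *Hierarchical Besov-Laplace priors for spatially inhomogeneous binary classification*, arXiv:2511.21441 (2025).

[DG2] P. Dolmeta, M. Giordano, *Increasing domain asymptotics for covariate-based nonparametric Bayesian intensity estimation with Gaussian and Besov-Laplace priors*, arXiv:2605.10225 (2026).

[G] M. Giordano, *Besov-Laplace priors in density estimation: optimal posterior contraction rates and adaptation*, Electron. J. Stat. 17 (2023); arXiv:2208.14350.

[GGV] S. Ghosal, J. K. Ghosh, A. W. van der Vaart, *Convergence rates of posterior distributions*, Ann. Statist. 28 (2000), 500–531.

[S] W. Stolz, *Some small ball probabilities for Gaussian processes under nonuniform norms*, J. Theoret. Probab. 9 (1996), 613–630.

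[W] S. Walker, *New approaches to Bayesian consistency*, Ann. Statist. 32 (2004), 2028–2043.

[WLP] S. G. Walker, A. Lijoi, I. Prünster, *On rates of convergence for posterior distributions in infinite-dimensional models*, Ann. Statist. 35 (2007), 738–746.
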